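\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\mf}{\mathfrak}
\newcommand{\sr}{{{}^{\varphi}\!}}
\newcommand{\ol}{\overline}
\newcommand{\xra}{\xrightarrow}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\numberwithin{equation}{theorem}

\begin{document}

\title[Rahmati's theorem on Gorenstein modules]
{An Elementary Proof of Rahmati's Theorem \\ on Gorenstein Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Contracting endomorphism, Frobenius endomorphism, Gorenstein module}

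\subjclass[2020]{Primary 13C14, 13H10. Secondary 13A35, 13D07}

\begin{abstract}
Let $\varphi$ be a finite contracting endomorphism of a noetherian local ring
$R$. Rahmati showed that a non-zero finite module $M$ is Gorenstein exactly when
it is a direct summand of $\mathrm{Hom}_R(\sr R,M)$ and
$\mathrm{Ext}^i_R(\sr R,M)$ vanishes for $1\le i\le \mathrm{depth}\,M$, and that
$M$ is then isomorphic to $\mathrm{Hom}_R(\sr R,M)$. We give a short proof,
based on the fact that an inclusion of modules of finite length splits when
scalars are restricted along a high power of $\varphi$. It uses no completion,
Matlis duality, local cohomology, or canonical modules.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $(R,\mf m,k)$ is a commutative noetherian local ring and $\varphi$
is an endomorphism of $R$ with $\varphi(\mf m)\subseteq\mf m$. One calls
$\varphi$ \emph{contracting} when some power of it maps $\mf m$ into $\mf m^2$,
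as the Frobenius map does in prime characteristic.

Restricting scalars along $\varphi$ turns an $R$-module $L$ into an $R$-module
$\sr L$, and $\varphi$ is called \emph{finite} when $\sr R$ is finite, that is,
finitely generated. The ring $R$ acts on $\Hom_R(\sr R,M)$ by the rule
$(rf)(s)=f(sr)$. A \emph{Gorenstein module} is a non-zero finite maximal
Cohen-Macaulay module of finite injective dimension.

We give a new proof of the following result of Rahmati \cite[Theorem 1]{Ra},
which extends Goto's characterization \cite[(1.1)]{G} of Gorenstein rings by the
Frobenius map. The assumption $M\ne0$ is implicit in \cite{Ra}; the zero module
satisfies (b) over any ring.

\begin{itheorem}
\label{theorem1}
If $\varphi$ is finite and contracting, then for a non-zero finite $R$-module
$M$ these conditions are equivalent:
\begin{enumerate}[\quad\rm(a)]
\item The ring $R$ is Cohen-Macaulay and the module $M$ is Gorenstein.
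\item $\Ext^i_R(\sr R,M)=0$ for all $i\ge1$, and $\Hom_R(\sr R,M)\cong M$.
\item $\Ext^i_R(\sr R,M)=0$ for $1\le i\le\depth M$, and $\Hom_R(\sr R,M)$ has a
direct summand isomorphic to $M$.
\end{enumerate}
\end{itheorem}

Set $g=\depth M$. Following Goto's plan, Rahmati deduces (a) from (c) by showing
that the local cohomology module $\operatorname{H}^g_{\mf m}(M)$ is injective and
quoting a theorem of Fossum, Foxby, Griffith, and Reiten \cite[(3.9)]{FFGR}.
Injectivity comes from completion, Matlis duality, and a freeness criterion
extending one of Herzog \cite{H}. His proof that (a) implies (b) uses canonical
modules, Sharp's structure theorem \cite{S} for Gorenstein modules over complete
rings, and descent of isomorphisms from the completion.

Our argument for (c)$\implies$(a) runs as follows. An inclusion $\iota$ of
modules of finite length, restricted along a high power of $\varphi$, is an
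inclusion of vector spaces. It splits, so $\Ext^g_R(-,M)$ takes it to a
surjection. Condition (c) allows one to remove the restrictions one at a time, so
$\Ext^g_R(\iota,M)$ is itself surjective. This property of $M$ passes to
quotients by regular elements, and in depth zero it becomes Baer's criterion.
The finiteness of $\varphi$ is never used. For (a)$\implies$(b) we compare Bass
numbers and lift an isomorphism from dimension zero. Besides elementary
properties of depth and of injective modules, we need only the textbook facts
stated in \ref{bass} and \ref{rees}.

The device of obtaining vector spaces by restriction of scalars is not new. For
Koszul complexes it appears in work of Avramov, Hochster, Iyengar, and Yao
\cite[(4.3)]{AHIY}; see also \cite{AIM}. Falahola and Marley \cite{FM} use it to
detect finite injective dimension, assuming that $\dim R+1$ consecutive $\Ext$
modules vanish and that $\varphi(\mf m)$ lies in a high enough power of $\mf m$.
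Nasseh and Sather-Wagstaff \cite{NS} prove an analogue of (a)$\iff$(b) for
semidualizing complexes. These results have different hypotheses, and we know of
no earlier proof of Theorem~\ref{theorem1} other than Rahmati's.

\section{Ext and change of rings}

This section contains the only use of the contracting property. We start with a
standard form of adjointness; the resolution in its proof is also used in
\cite{Ra}.

\begin{lemma}
\label{adjoint}
Let $M$ be an $R$-module and set $N=\Hom_R(\sr R,M)$. If $g\ge0$ and
$\Ext^i_R(\sr R,M)=0$ for $1\le i\le g$, then there is an isomorphism
\[
\sr\Ext^g_R(L,N)\cong\Ext^g_R(\sr L,M)
\]
of $R$-modules, natural in the $R$-module $L$.
\end{lemma}

\begin{proof}
Let $I$ be an injective resolution of $M$ and set $J=\Hom_R(\sr R,I)$. Evaluation
at $1$ gives a natural isomorphism of complexes
\[
\sr\Hom_R(L,J)\cong\Hom_R(\sr L,I)\,.
\]
The right side is exact in $L$, so each $J^i$ is injective. By hypothesis the
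sequence $0\to N\to J^0\to\cdots\to J^{g+1}$ is exact, so it begins an injective
resolution of $N$. Now take cohomology in degree $g$.
\end{proof}

\begin{lemma}
\label{split}
In the situation of Lemma~\ref{adjoint}, suppose that $\varphi$ is contracting
and that $M$ is a direct summand of $N$. Then $\Ext^g_R(\iota,M)$ is surjective
for every injective homomorphism $\iota\colon L'\to L$ of modules of finite
length.
\end{lemma}

\begin{proof}
Let $\iota_n$ be the map $\iota$ with scalars restricted along $\varphi^n$. If
$\varphi^e(\mf m)\subseteq\mf m^2$, then
$\varphi^{ej}(\mf m)\subseteq\mf m^{2^j}$ for all $j$, so $\varphi^n(\mf m)L=0$
for some $n$. For this $n$ the map $\iota_n$ is an injection of $k$-vector
spaces. Hence it splits, and $\Ext^g_R(\iota_n,M)$ is surjective.

For each $j\ge 0$ the map $\Ext^g_R(\iota_j,M)$ is a direct summand of
$\Ext^g_R(\iota_j,N)$, and Lemma~\ref{adjoint} identifies the latter, as a map of
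abelian groups, with $\Ext^g_R(\iota_{j+1},M)$. Surjectivity therefore descends
from $\iota_n$ to $\iota_0=\iota$.
\end{proof}

\section{Gorenstein Modules}

We now prove two lemmas in which $\varphi$ does not appear, and then deduce
Theorem~\ref{theorem1}. Both lemmas go by induction, using the following facts.

\begin{chunk}
\label{bass}
For a non-zero finite $R$-module $M$, the set of integers $i$ with
$\Ext^i_R(k,M)\ne0$ has infimum $\depth M$ and supremum $\id_RM$, the injective
dimension of $M$. When finite, $\id_RM$ equals $\depth R$. See
\cite[(1.2.8), (3.1.14), (3.1.17)]{BH}. Thus $M$ is Gorenstein if and only if
$\Ext^i_R(k,M)=0$ for $i\ne\dim R$. Also, induction on length gives
$\Ext^i_R(L,M)=0$ when $L$ has finite length and $i<\depth M$.
\end{chunk}

\begin{chunk}
\label{rees}
Let $x\in\mf m$ be regular on $R$ and on a non-zero finite module $M$, and let
bars denote reduction modulo $x$. Rees' lemma \cite[(3.1.16)]{BH} gives
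isomorphisms
\[
\Ext^{i+1}_R(L,M)\cong\Ext^i_{\ol R}(L,\ol M)\qquad\text{for } i\ge0\,,
\]
natural in the $\ol R$-module $L$. Taking $L=k$ shows that $M$ is Gorenstein over
$R$ if and only if $\ol M$ is Gorenstein over $\ol R$.
\end{chunk}

The first lemma is a finite length counterpart of the local cohomology criterion
\cite[(3.9)]{FFGR} quoted in \cite{Ra}. We prove it directly.

\begin{lemma}
\label{baer}
Let $M$ be a non-zero finite $R$-module of depth $g$. If the functor
$T=\Ext^g_R(-,M)$ takes injections of modules of finite length to surjections,
then $R$ is Cohen-Macaulay and $M$ is Gorenstein.
\end{lemma}

\begin{proof}
We claim that \emph{no non-zero $a\in R$ annihilates $T(L)$ for all $L$ of finite
length}. By Krull's Intersection Theorem, $a\in\mf m^n\setminus\mf m^{n+1}$ for
some $n\ge 0$. Multiplication by $a$ on $L=R/\mf m^{n+1}$ is then a surjection
$\pi\colon L\to k$ followed by an injection $\iota\colon k\to L$. So
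multiplication by $a$ on $T(L)$ is the composition
\[
T(L)\xra{\ T(\iota)\ }T(k)\xra{\ T(\pi)\ }T(L)\,.
\]
The first map is surjective by hypothesis, and the second is injective because
$\Ext^{g-1}_R(\Ker\pi,M)=0$. As $T(k)\ne0$, the claim follows. Now we induct on
$g$.

Let $g=0$. The chain of submodules $(0:_M\mf m^t)$ stabilizes at some $t$, and
then $\mf m^t$ annihilates $T(L)=\Hom_R(L,M)$ for all $L$ of finite length. By the
claim $\mf m^t=0$, so $R$ has finite length. The hypothesis now applies to the
inclusion of any ideal in $R$, so $M$ is injective by Baer's criterion, as
required.

Let $g>0$, and choose an $M$-regular element $x\in\mf m$. If $ax=0$, then $aM=0$,
so $a=0$ by the claim. Thus $x$ is $R$-regular. The $\ol R$-module $\ol M$ has
depth $g-1$ and, by \ref{rees}, inherits the hypothesis. By induction $\ol R$ is
Cohen-Macaulay and $\ol M$ is Gorenstein, so the same is true of $R$ and $M$.
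\end{proof}

The second lemma is known. Part (a) is a case of Ischebeck's formula, see
\cite[(3.1.24)]{BH}, and over complete rings (b) follows from \cite{S}. The proof
below adapts the usual one for uniqueness of canonical modules; compare
\cite[(3.3.4)]{BH}.

\begin{lemma}
\label{unique}
Let $M$ be a Gorenstein module over a Cohen-Macaulay ring $R$.
\begin{enumerate}[\quad\rm(a)]
\item If $X$ is a finite maximal Cohen-Macaulay module, then $\Ext^i_R(X,M)=0$
for all $i\ge1$.
\item If $N$ is finite and $\Ext^i_R(k,N)\cong\Ext^i_R(k,M)$ for all $i$, then
$N\cong M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $N$ is Gorenstein, by \ref{bass}. We induct on $\dim R$. If it is zero,
then $M$ and $N$ are injective. This gives (a), and (b) holds because $M$ and $N$
are injective envelopes of their socles, which are isomorphic.

Otherwise, choose an $R$-regular element $x\in\mf m$. It is regular on the
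maximal Cohen-Macaulay modules $X$, $M$, and $N$. For $i\ge1$, the induction
hypothesis and \ref{rees} give an exact sequence
\[
\Ext^i_R(X,M)\xra{\ x\ }\Ext^i_R(X,M)\to
\Ext^{i+1}_R(\ol X,M)\cong\Ext^i_{\ol R}(\ol X,\ol M)=0\,,
\]
so (a) follows from Nakayama's Lemma. They also give an isomorphism
$\ol M\cong\ol N$. It lifts to a map $f\colon M\to N$, since $\Ext^1_R(M,N)=0$ by
(a). As $\ol f$ is bijective and $x$ is $N$-regular, one has $N=f(M)+xN$ and
$\Ker f=x\Ker f$. By Nakayama's Lemma, $f$ is bijective.
\end{proof}

Here is Theorem~\ref{theorem1}, with each assumption on $\varphi$ attached to the
implication that uses it. That (b) implies (c) is clear.

\begin{theorem}
\label{maintheorem}
Let $M$ be a non-zero finite $R$-module, and let {\rm(a)}, {\rm(b)}, {\rm(c)} be
the conditions in Theorem~\ref{theorem1}. If $\varphi$ is contracting, then
{\rm(c)} implies {\rm(a)}. If $\varphi$ is finite, then {\rm(a)} implies
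{\rm(b)}.
\end{theorem}

\begin{Remark}
The bound $\depth M$ in (c) is the one in \cite[Theorem 1]{Ra}. The abstract of
the arXiv version of \cite{Ra} has $\depth R$ instead, which does not suffice.
Take $R=k[[x,y]]/(x^2,xy)$ and $M=R/xR=k[[y]]$, and let $\varphi$ be the
$k$-algebra map with $\varphi(x)=0$ and $\varphi(y)=y^2$. Since $y^2x=0$, every
$R$-linear map $\sr R\to M$ vanishes on the ideal $xR$. Hence
$\Hom_R(\sr R,M)\cong M$, by the theorem for the ring $k[[y]]$. As $\depth R=0$,
the vanishing condition would be empty, yet $M$ is not Gorenstein over $R$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
(c)$\implies$(a): Lemma~\ref{split}, with $g=\depth M$, verifies the hypothesis
of Lemma~\ref{baer}.

(a)$\implies$(b): Being finite, $\varphi$ maps a system of parameters to a system
of parameters, and the latter is an $R$-regular sequence. So $\sr R$ is maximal
Cohen-Macaulay, and Lemma~\ref{unique}(a) gives $\Ext^i_R(\sr R,M)=0$ for all
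$i\ge1$.

The module $N=\Hom_R(\sr R,M)$ is finite, because $\sr N$ is. One has
$\sr k\cong k^d$ for some integer $d\ge1$, so for every $i$ Lemma~\ref{adjoint}
yields
\[
\sr\Ext^i_R(k,N)\cong\Ext^i_R(\sr k,M)\cong\Ext^i_R(k,M)^d\,.
\]
The left side has rank $d\cdot\rank_k\Ext^i_R(k,N)$ over $k$. Thus
$\Ext^i_R(k,N)$ and $\Ext^i_R(k,M)$ have the same rank, and $N\cong M$ by
Lemma~\ref{unique}(b).
\end{proof}

\end{document}
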